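\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\title{Frozen trains of clogs and bubbles in granular flow down a narrow pipe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We turn the kinematic free fall model of granular density waves in a
pipe into a closed dynamical model. It includes air drag, wall friction,
grain impacts and a general law for the release of grains from a clog.
We find all its steady trains. Their bubbles may have arbitrary, unequal
lengths, and each bubble fixes the length of the clog below it and the
pressure step across that clog. Three explicit inequalities, sharp up to
the cases of equality, decide whether a train is stable. When they hold
we prove nonlinear stability, uniformly in the number of clogs and in
their arrangement. The length distributions are then conserved along the
pipe, as observed. Stable clogs have a minimum length, and every train
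with a constant release rate is unstable.
\end{abstract}

\section{Introduction}

Fine grains flowing down a narrow tube often separate into dense clogs
and dilute bubbles, much as cars gather into jams. Raafat, Hulin and
Herrmann \cite{RHH} found that this pattern moves at a constant velocity
$v$, related to the mass flow rate by $\Phi=\Phi_0+Av$. The bubble
lengths are more broadly distributed than the clog lengths, and neither
distribution changes along the tube. They described the mean mass
distribution by a free fall model and left the forces as an open problem.

Later experiments measured the compactness of the clogs \cite{Aider} and
showed that the air carries most of the weight \cite{Bertho}. Theories
have treated kinematic waves and the linear instability which creates
the pattern \cite{Lee,AF}, and simulations have followed the developed
waves \cite{Ell,Ku}. For the analogous discontinuous waves of hydraulics
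and traffic, stability diagrams have been obtained for periodic trains
with numerical help \cite{JNRYZ,RRS}. However, to our knowledge none of
these works shows when a developed, irregular train of clogs keeps its
lengths instead of coarsening. In the present letter we close the free
fall model and answer this question for it, with an explicit criterion
and a nonlinear proof.

\section{Model setup}

The $z$ axis points down a pipe of cross section $S$. The clogs are
numbered $n=0,1,\dots,N$ from the top. Cell $n$ consists of clog $n$ and
the bubble above it. We make four assumptions.

(a) As in \cite{RHH}, a clog has a fixed mass $\rho$ per unit length, and
the grains in a bubble fall freely. Clog $n$ has mass $M_n(t)$ and its
grains have the velocity $U_n(t)>0$. They leave its lower face with this
velocity and stick to the next clog.

(b) The air is incompressible, and the total volume flux $j$ of air and
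grains per unit area is constant in time. The air exerts an upward force
$F(U_n)$ per unit mass on a clog, with $F'>0$. For Darcy drag, $F$ is
proportional to the slip velocity $W=U-j$.

(c) The wall friction follows Janssen's law. It equals $P/\Lambda$ per
unit mass, where $P$ is the compressive force between the grains and
$\Lambda/\rho$ is the screening length. A frictionless wall has
$\Lambda=\infty$.

(d) A clog releases mass at the rate
\begin{equation}
q_n=Q(G_n,U_n),\qquad G_n=g-\dot U_n ,
\end{equation}
where $G_n$ is the gravity felt in its own frame. We require only that
$F$ and $Q$ be smooth, with $Q>0$ and $\partial_GQ\ge0$.

Two examples of release laws are
\begin{equation}
Q\propto\sqrt{G-\beta W}\qquad\mbox{and}\qquad Q=\hat Q(G/W).
\label{examples}
\end{equation}
The first is modeled on the discharge of a hopper hindered by air
\cite{CON}. The second is suggested by the sonic condition for roll waves
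and jams \cite{Dressler,Flynn}: in a thin expanding layer the flow
becomes sonic at the compactness for which drag balances $G$, and this
compactness depends on $G/W$. These arguments only motivate the examples.
The criterion below holds for every $Q$.

We now derive the equations of cell $n$ and drop its index. The grains
which land at time $t$ were released at the time $\sigma=t-T(t)$. The
subscript ``in'' denotes a quantity of clog $n-1$ at time $\sigma$. The
lower face of a clog is at $Z$, with $\dot Z=U-q/\rho$. The landing
condition and the mass balance are
\[
Z_{\rm in}+U_{\rm in}T+\tfrac12gT^2=Z-M/\rho,\qquad
\dot M=q_{\rm in}\dot\sigma-q .
\]
Differentiating the first relation and using the second gives
\[
\dot\sigma=\frac{w}{TG_{\rm in}},\qquad w=gT+U_{\rm in}-U ,
\]
where $w$ is the impact velocity. Grains do not overtake each other in
flight while $G_{\rm in}>0$, because the derivative of their position
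with respect to the release time is
$-q_{\rm in}/\rho-(t-\sigma)G_{\rm in}<0$.

The impacts exert the force $\Pi=q_{\rm in}\dot\sigma w$ on the clog. At
the mass depth $\zeta$ below its top, the force balance, of the kind used
for conveyed plugs \cite{Konrad}, is
\[
\partial_\zeta P=G-F(U)-P/\Lambda,\qquad P(0)=\Pi,\qquad P(M)=0 .
\]
Let $H(M)=\Lambda(e^{M/\Lambda}-1)$, so that $H=M$ without friction. The
solution is $P=\Pi H(M-\zeta)/H(M)\ge0$, and it requires $F-G=\Pi/H(M)$.
We obtain the closed system
\begin{equation}
\begin{aligned}
\dot T&=1-\frac{w}{TG_{\rm in}},\\
\dot M&=\frac{q_{\rm in}w}{TG_{\rm in}}-Q(g-\dot U,U),\\
\dot U&=g-F(U)+\frac{q_{\rm in}w^2}{TG_{\rm in}H(M)} .
\end{aligned}
\label{model}
\end{equation}
Each cell is driven by the clog above it, with a delay which is itself an
unknown. The motion of clog 0 is prescribed.

\section{Qualitative behavior of the waves}

We call a train steady if all $T_n$, $M_n$ and $U_n$ are constant. The
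first line of Eq.~(\ref{model}) then forces all clogs to have the same
$U$. The second holds with $q=Q(g,U)$, and the third gives
\begin{equation}
\frac{qT_n}{H(M_n)}=r,\qquad r=\frac{F(U)}{g}-1 .
\label{r}
\end{equation}
Hence there is exactly one steady train for each $U$ with $r>0$ and each
sequence of fall times $T_n>0$. Without friction, $r$ is the ratio of the
bubble mass to the clog mass. All faces move at $v=U-q/\rho$. The lengths
of the bubbles and of the clogs are
\begin{equation}
x_n=\frac{qT_n}{\rho}+\frac{gT_n^2}{2},\qquad
l_n=\frac{\Lambda}{\rho}\ln\Big(1+\frac{qT_n}{r\Lambda}\Big).
\label{lengths}
\end{equation}
Since $d\ln x/d\ln T>1\ge d\ln l/d\ln T>0$, two unequal cells always
differ by a larger factor in $x$ than in $l$. The bubble distribution is
therefore the broader one, as found in \cite{RHH}.

The air pressure is uniform in a bubble. Its increase across clog $n$,
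and the wall force $\int P\,d\zeta/\Lambda$ on that clog, are
\begin{equation}
\Delta p_n=\frac{(1+r)gM_n}{S},\qquad
F^{\rm wall}_n=gqT_n\Big(1-\frac{M_n}{H(M_n)}\Big).
\end{equation}
As in \cite{RHH}, the mean flow rate is
\begin{equation}
\Phi=q+\bar\rho\,v,\qquad
\bar\rho=\frac{\sum_n(M_n+qT_n)}{\sum_n(l_n+x_n)} .
\label{flux}
\end{equation}
Suppose that $F$ and $Q$ depend on $U$ and $j$ only through $W$. Adding a
constant to $j$ and to all velocities then maps solutions to solutions.
Along such a family the lengths and the stability do not depend on
$\Phi$, and $\Phi$ is exactly linear in $v$, with $\Phi_0=q$ and
$A=\bar\rho$.

Not all steady trains can persist. If a clog runs ahead, the bubble above
it grows at its expense. The clog becomes lighter, is hit harder and runs
ahead still faster. Only a reduced loss of grains can stop this. Even
then, a disturbance may grow as it passes from clog to clog. To
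distinguish these cases we attach to a steady cell the numbers
\begin{equation}
k=TF',\quad \nu=g\,\partial_G\ln Q,\quad
\mu=-gT\,\partial_U\ln Q,\quad R=rH'(M)=r+\frac{qT}{\Lambda},
\end{equation}
and
\begin{equation}
\begin{aligned}
a_0&=r\,[R(\mu-1)-1], & a_1&=k+2r+rR\nu,\\
b_1&=r\,[1-\mu-R(1-\nu)],\qquad & b_2&=r(1-\nu).
\end{aligned}
\end{equation}
The stability conditions are
\begin{align}
R(\mu-1)&>1, \label{S1}\\
r\,|1-\nu|&<1, \label{S2}\\
D\equiv a_1^2-b_1^2-2a_0(1-b_2)&>0. \label{S3}
\end{align}

Consider a disturbance of a steady train $(U_*,T_n^*,M_n^*)$, with all
quantities expressed in fixed units. The data are $T_n(0)$, $M_n(0)$ and
$U_n(0)$, the past velocities $U_{n-1}$ on $[-T_n(0),0]$, which describe
the grains in flight, and $U_0(t)$ for $t\ge0$. The velocities are
Lipschitz functions of time. We measure the disturbance by
\begin{align*}
d_n&=|T_n(0)-T_n^*|+|M_n(0)-M_n^*|+|U_n(0)-U_*|\\
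&\qquad+\sup_{[-T_n(0),0]}\big(|U_{n-1}-U_*|+|\dot U_{n-1}|\big),\\
I_n&=\int_0^\infty\big[(U_n-U_*)^2+\dot U_n^2\big]dt,\qquad
\delta^2=I_0+\sup_{t\ge0}\dot U_0^2+\sum_{n=1}^Nd_n^2 .
\end{align*}
Our main result is the following.

\medskip\noindent
{\it Fix the laws, a velocity $U_*>0$ with $r>0$, and a compact set $J$
of positive fall times on which (\ref{S1})--(\ref{S3}) hold. There are
constants $\delta_0,C>0$, independent of $N$ and of the sequence
$T_n^*\in J$, with the following property. If $\delta\le\delta_0$,
Eq.~(\ref{model}) has a unique solution for all $t\ge0$, and
\begin{gather}
|T_n-T_n^*|+|M_n-M_n^*|+|U_n-U_*|+|\dot U_n|\le C\delta
\quad\mbox{for all $n$ and $t$}, \label{R1}\\
\max_nI_n+\sum_n\int_0^\infty\dot U_n^2\,dt\le C\delta^2 . \label{R2}
\end{gather}
As $t\to\infty$ the train converges to a steady train with the same
$U_*$, whose fall times satisfy
\begin{equation}
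|T_n^\infty-T_n^*|\le Cd_n+\epsilon_n,\qquad
\sum_n\epsilon_n\le C\delta^2,\qquad \epsilon_n\ge0 . \label{R3}
\end{equation}
Conversely, a train is unstable if (\ref{S1}) is strictly reversed in one
cell. If (\ref{S1}) holds for a periodic train but (\ref{S2}) or
(\ref{S3}) is strictly reversed, its linear response grows exponentially
with $n$, and (\ref{R2}) cannot hold uniformly in $N$.}

\medskip
Thus no clog disappears, merges or changes its length by more than
$O(\delta)$. The same holds for the bubbles, since
\[
x_n=\tfrac12gT_n^2+\int_\sigma^t
\big[U_{\rm in}-U_{n-1}(t')+q_{n-1}(t')/\rho\big]dt' .
\]
Detectors at different heights therefore record the same length
distributions, up to $O(\delta)$. If the disturbance only enters from the
top, then $d_n=0$. By Eq.~(\ref{R3}) its lasting effect is of second
order, even when summed over the whole train.

\section{Analysis of disturbances using their transmission between clogs}

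We first linearize one cell. In this calculation the unit of time is $T$,
and a prime denotes the time derivative. We write
\[
\delta U_{\rm in}=gT\xi,\quad \delta U=gTy,\quad \delta T=T\tau,\quad
\delta M=qTm,\quad G_{\rm in}=g(1-u),
\]
so that $\xi'=u$. Then $\delta\ln w=\tau+\xi-y$,
$\delta\ln q_{\rm in}=-\nu u-\mu\xi$, $\delta\ln q=-\nu y'-\mu y$ and
$\delta\ln H=Rm$. Eq.~(\ref{model}) becomes
\begin{equation}
\begin{aligned}
\tau'&=y-\xi-u,\\
m'&=(\mu-1)(y-\xi)+(1-\nu)u+\nu y',\\
y'&=-ky+r\,[(1-\nu)u-\mu\xi+\tau-2(y-\xi)-Rm].
\end{aligned}
\label{lin}
\end{equation}
Differentiating the last line and inserting the other two leads to
\begin{equation}
y''+a_1y'+a_0y=b_2\xi''+b_1\xi'+a_0\xi .
\label{second}
\end{equation}
Apart from the delay, a cell thus multiplies a velocity signal $e^{st}$
by $b(s)/a(s)$, where $a(s)=s^2+a_1s+a_0$ and $b(s)=b_2s^2+b_1s+a_0$. For
real $\Omega$,
\begin{equation}
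|a(i\Omega)|^2-|b(i\Omega)|^2=\Omega^2\,[D+(1-b_2^2)\Omega^2].
\label{gain}
\end{equation}
Since $a_1>0$, condition (\ref{S1}) says that both roots of $a$ have
negative real part. Conditions (\ref{S2}) and (\ref{S3}) make the gain
smaller than one at every nonzero frequency. This gain test is the
classical one for a line of cars \cite{CHM}.

The converse part of the result follows at once. If $a_0<0$, we keep the
clogs above the cell steady. The cell then obeys an autonomous smooth
system whose linearization has a positive eigenvalue, a root of $a$, so
it is unstable by Lyapunov's theorem. If $a_0>0$ and either $|b_2|>1$ or
$D<0$, the gain exceeds one on an interval of frequencies. Take
$U_0=U_*+\varepsilon y_0$, with $y_0\ne0$ smooth and compactly supported
in $t>0$. The Fourier transform of $y_0$ has only isolated zeros. By
Plancherel's theorem, the $L^2$ norm of the linear response of a periodic
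train grows exponentially with $n$. For fixed $n$ and on a finite time
interval, the nonlinear solution is smooth in $\varepsilon$. Dividing
(\ref{R2}) by $\varepsilon^2$ and letting $\varepsilon\to0$ would
contradict this growth.

The direct part needs more care. The gain equals one at zero frequency,
and each cell can drift freely along the family (\ref{r}). Nonlinear
errors could therefore accumulate, in time or from cell to cell. We
exclude this in four steps.

\medskip\noindent{\it Variables.}
We return to fixed units and put $\xi=U_{\rm in}-U_*$, $y=U-U_*$ and
$u=g-G_{\rm in}$. Together with $\dot\xi=\dot\sigma u$,
Eq.~(\ref{model}) is a smooth system for $(\xi,T,M,U)$ driven by $u$. For
a given motion of the clog above, it has a unique local solution. Indeed,
with $\sigma$ as independent variable, the right hand sides are smooth in
the unknowns and bounded and measurable in $\sigma$.

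Let $e=(e_1,e_2)$, where $e_1=U-U_{\rm in}$ and $e_2$ is the right hand
side of the equation for $\dot U$ evaluated at $u=0$. Because
$\partial e_2/\partial M<0$, we can use $(\xi,T,e)$ as coordinates. All
time derivatives vanish when $e=0$ and $u=0$, whatever $\xi$ and $T$ are.
We work in the region
\begin{equation}
|\xi|+|T-T_n^*|+|e|+|u|\le\eta ,
\label{region}
\end{equation}
with $\eta$ so small that $\frac12\le\dot\sigma\le2$. Below, $C$ denotes
constants depending only on the laws, $U_*$ and $J$. We write $O_2$ for a
term bounded by $C(|e|^2+u^2)$, and $\|\cdot\|$ for the $L^2$ norm in
time. Taylor's formula gives
\begin{equation}
\dot\xi=u+O_2,\qquad
\dot e={\cal A}(\xi,T)\,e+{\cal B}(\xi,T)\,u+O_2 .
\label{esys}
\end{equation}
In the units of Eq.~(\ref{lin}) we have $y'=e_2+b_2u$, and
Eq.~(\ref{second}) reads
\[
e_1'=e_2+(b_2-1)u,\qquad e_2'=-a_0e_1-a_1e_2+(b_1-a_1b_2)u .
\]
The eigenvalues of ${\cal A}_*={\cal A}(0,T_n^*)$ are therefore the roots
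of $a$ divided by $T_n^*$. They lie in the left half plane, uniformly on
$J$, and $\cal A$ is invertible in the region (\ref{region}).

Let $L(\xi,T,e,u)$ be any smooth function which vanishes for $e=0$,
$u=0$. Along solutions it can be written as
\begin{equation}
L=\frac{d}{dt}(\kappa\cdot e)+f\dot\xi+O_2 ,
\label{rule}
\end{equation}
with smooth $\kappa(\xi,T)$ and $f(\xi,T)$. To see this, expand
$L=L_e\cdot e+L_uu+O_2$ and take $\kappa=L_e{\cal A}^{-1}$ and
$f=L_u-\kappa\cdot{\cal B}$. Then use Eq.~(\ref{esys}) and
$\dot\kappa\cdot e=O_2$.

We apply Eq.~(\ref{rule}) to $L=\dot T$ and call the coefficients
$\kappa_1$ and $f_1$. The variable $\tilde T=T-\kappa_1\cdot e$ obeys
$d\tilde T/dt=f_1(\xi,\tilde T)\dot\xi+O_2$. Let $\psi(\xi,\tilde T)$
solve $\partial_\xi\psi+f_1\partial_{\tilde T}\psi=0$ with
$\psi(0,\tilde T)=\tilde T$. It exists for small $\xi$ by the method of
characteristics, and $\tilde T$ is in turn a smooth function of
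$(\xi,\psi)$. We have found an almost conserved size of the cell:
\begin{equation}
\dot\psi=O_2,\qquad |\psi-T|\le C(|\xi|+|e|).
\label{psi}
\end{equation}

\medskip\noindent{\it Bounds for one cell.}
Assume that the clog above satisfies
\begin{equation}
I_{n-1}\le K_1\delta^2,\qquad \sup_{t\ge0}|\dot U_{n-1}|\le K_2\delta ,
\label{hyp}
\end{equation}
with constants $K_1,K_2\ge1$ to be chosen. Since
$\sup_{t\ge0}(U_{n-1}-U_*)^2\le I_{n-1}$, we have
$|\xi|\le\sqrt{K_1}\,\delta$, $|u|\le K_2\delta$ and
$\|u\|^2\le CK_1\delta^2$ as long as (\ref{region}) holds. In that region
\begin{equation}
\dot e={\cal A}_*e+{\cal B}_*u+h,\qquad |h|\le C\eta(|e|+|u|),
\label{frozen}
\end{equation}
where ${\cal B}_*={\cal B}(0,T_n^*)$, and $|e(0)|\le Cd_n$. For small
$\eta$, a quadratic Lyapunov function of ${\cal A}_*$, together with
Eq.~(\ref{psi}), gives
\begin{equation}
\sup|e|^2+\|e\|^2+\int|\dot\psi|\,dt\le C\,(d_n^2+\|u\|^2).
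\label{cell}
\end{equation}
Also $|\psi(0)-T_n^*|\le Cd_n$. For small $\delta$ it follows that
$|e|+|T-T_n^*|\le C\sqrt{K_1}\,\delta$. The solution therefore never
reaches the boundary of (\ref{region}), and it exists for all time. The
functions $\xi$ and $e$ and their derivatives are square integrable, so
$\xi$ and $e$ tend to zero. Hence $T$ converges to $\psi(\infty)$.

\medskip\noindent{\it Transmission to the next cell.}
From $y=\xi+e_1$ and $\dot\sigma=1-\dot T$ we get the exact identity
\[
y^2-\dot\sigma\xi^2=e_1^2+\xi L,\qquad L=2e_1+\xi\dot T .
\]
We apply Eq.~(\ref{rule}) to this $L$, with coefficients $\kappa_2$ and
$f_2$. At the cost of a term $O_2$ we replace $f_2(\xi,T)$ by
$f_2(\xi,\tilde T)$, which we write as $\varphi(\xi,\psi)$. Define
\[
E=\xi\,\kappa_2\cdot e+\int_0^\xi\zeta\,\varphi(\zeta,\psi)\,d\zeta ,
\qquad |E|\le C(\xi^2+|e|^2).
\]
Because $\dot\psi=O_2$, we have
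$\xi L=\dot E-\dot\xi\,\kappa_2\cdot e+\eta\,O_2$. Moreover
\begin{equation}
|\dot y-e_2-b_2u|\le C\eta(|e|+|u|).
\label{acc}
\end{equation}
Combining these relations,
\begin{equation}
y^2+\dot y^2-\dot\sigma(\xi^2+u^2)=\dot E+{\cal N}(e,u)+\eta\,O_2 ,
\label{energy}
\end{equation}
with the quadratic form
\[
{\cal N}(e,u)=e_1^2-u\,\kappa_2(0,T_n^*)\cdot e+(e_2+b_2u)^2-u^2 .
\]
The remainder in Eq.~(\ref{energy}) contains no term of order $\xi^3$,
$\xi^2e$ or $\xi^2u$. This is what will make the estimate independent of
$N$.

To find the sign of $\cal N$ we drive the linearized equations with
$u=\mathrm{Re}\,(\hat ue^{i\omega t})$, $\omega\ne0$. For them,
Eq.~(\ref{energy}) holds with $\dot\sigma=1$, with the quadratic part of
$E$ and without remainder. We average over a period and use
$\hat\xi=\hat u/i\omega$ and Eq.~(\ref{gain}). The Hermitian form of
$\cal N$ at $\hat e=(i\omega-{\cal A}_*)^{-1}{\cal B}_*\hat u$ then equals
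\begin{equation}
-(1+\omega^2)\,T^2\,
\frac{D+(1-b_2^2)\,\omega^2T^2}{|a(i\omega T)|^2}\,|\hat u|^2
\le-2\gamma|\hat u|^2 ,\qquad T=T_n^* .
\label{symbol}
\end{equation}
By (\ref{S1})--(\ref{S3}), the coefficient on the left is continuous and
strictly negative, also at $\omega=0$ and $\omega=\pm\infty$. Hence one
$\gamma>0$ serves for all $\omega$ and all $T\in J$.

For the actual input $u$, let $e^0$ solve
$\dot e^0={\cal A}_*e^0+{\cal B}_*u$ with $e^0(0)=0$. Plancherel's theorem
and Eq.~(\ref{symbol}) give $\int{\cal N}(e^0,u)\,dt\le-2\gamma\|u\|^2$.
We also have $\|e^0\|\le C\|u\|$, and Eqs.~(\ref{frozen}) and
(\ref{cell}) give $\|e-e^0\|\le C(d_n+\eta\|u\|)$. Therefore
\[
\int_0^\infty{\cal N}(e,u)\,dt\le
-(2\gamma-C\eta)\|u\|^2+Cd_n\|u\|+Cd_n^2 .
\]
Changing the variable from $t$ to $\sigma$ shows that
$\int\dot\sigma(\xi^2+u^2)\,dt\le I_{n-1}+Cd_n^2$. We now integrate
Eq.~(\ref{energy}), using $|E(0)|\le Cd_n^2$, $E(\infty)=0$ and
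Eq.~(\ref{cell}). After fixing $\eta$ small enough and applying Young's
inequality to $d_n\|u\|$, we obtain
\begin{equation}
I_n+\gamma\|u_n\|^2\le I_{n-1}+C_1d_n^2 .
\label{step}
\end{equation}
Here $u_n$ is the input of cell $n$, and $C_1$ does not depend on $K_1$
or $K_2$.

\medskip\noindent{\it Induction along the train.}
We choose $K_1=1+C_1$. Summing Eq.~(\ref{step}) over the cells
$1,\dots,n$ gives $I_n\le K_1\delta^2$. Let $\theta=(1+|b_2|)/2<1$. For
small $\eta$, Eq.~(\ref{acc}) gives
\[
|\dot U_n|\le\theta|u|+C|e|\le\big(\theta K_2+C\sqrt{K_1}\big)\delta .
\]
This is at most $K_2\delta$ if $K_2\ge C\sqrt{K_1}/(1-\theta)$. We fix
such a $K_2$ and choose $\delta_0$ last. Then (\ref{hyp}), which is true
for clog 0, passes from each clog to the next with the same constants.
This proves (\ref{R1}), because $M$ and $U$ are smooth functions of
$(\xi,T,e)$.

The sum of Eq.~(\ref{step}) also gives $\sum_n\|u_n\|^2\le C\delta^2$.
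Since $\int_0^\infty\dot U_{n-1}^2dt\le2\|u_n\|^2$, and the last clog is
controlled by $I_N$, this proves (\ref{R2}). Finally, (\ref{R3}) follows
from Eq.~(\ref{cell}) with $\epsilon_n=\int|\dot\psi_n|\,dt$. The proof is
complete.

\section{Consequences and comparison with measurements}

Let $\chi=-\partial_U\ln Q$. If $\chi\le0$, then $a_0<0$ in every cell.
All trains with a constant release rate, or with $Q\propto\sqrt G$, are
therefore unstable, whatever the drag and the wall friction. In this
model the waves persist only if a faster clog releases grains more
slowly.

If $\chi>0$, condition (\ref{S1}) means $T>T_{\min}$, where $T_{\min}$ is
the unique positive root of
\begin{equation}
(r+qT/\Lambda)(g\chi T-1)=1 .
\end{equation}
Through Eq.~(\ref{lengths}) this sets minimum lengths for stable clogs
and bubbles. Friction lowers $T_{\min}$, but never below $1/(g\chi)$.

Condition (\ref{S3}) is often automatic. Expanding it gives
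\begin{equation}
\begin{aligned}
D={}&(k^2-r^2\mu^2)+2r\,[k(2+R\nu)-\mu(R-r)]\\
&+r(1+R)\,[2+r+2r\nu+rR(2\nu-1)] .
\end{aligned}
\end{equation}
Suppose that $WF'\ge F$, as for Darcy or Ergun drag. Suppose also that
$0<\chi W\le\nu$, as for both laws (\ref{examples}) with $\beta>0$ and
$\hat Q'>0$. Then $k\nu\ge(1+r)\mu$, so the second term is positive.
Condition (\ref{S2}) gives $r\nu<1+r$, so the first term is positive too.
The third is positive if $\nu\ge\frac12$. It is also positive without
friction, where it equals $r(1+r)^2(2-r+2r\nu)$ and $r-r\nu<1$. In these
cases (\ref{S2}) implies (\ref{S3}). For the second law
(\ref{examples}) and a frictionless wall, the whole criterion reduces to
\begin{equation}
r\,|1-\nu|<1,\qquad \frac{gT}{W}>\frac{1+r}{r\nu} .
\label{simple}
\end{equation}
In particular the impact velocity $gT$ must exceed the slip velocity $W$,
for any function $\hat Q$.

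Table 1 evaluates these formulas for the published data of \cite{RHH},
neglecting friction. We take $q=\Phi_0=1.2$ g/s and the means of the
tabulated lengths, $x=30.4$ mm and $l=11.6$ mm. The clog masses given
there correspond to $\rho=5.1$ g/m at the compactness $c=0.35$. This
compactness was chosen by requiring $\Phi=q$ at $v=0$, but
Eq.~(\ref{flux}) satisfies that requirement for every $c$. We therefore
also consider the static value $c=0.63$. For the drag we use the
Kozeny--Carman law $F=180\,\eta_acW/[\rho_gd^2(1-c)^3]$, with air
viscosity $\eta_a=1.8\times10^{-5}$ Pa\,s, glass density
$\rho_g=2500$ kg/m$^3$ and bead diameter $d=200$ $\mu$m. The entries are
rough estimates, especially at the lower compactness.

\begin{table}[htbp]\centering
\begin{tabular}{|l|c|c|}
\hline
compactness $c$ & 0.35 & 0.63\\ \hline
$\rho$ [g/m] & 5.1 & 9.2\\ \hline
$T$ [ms] & 58 & 67\\ \hline
$r$ & 1.18 & 0.75\\ \hline
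$\bar\rho$ [g/m] (measured slope $A=4.9$) & 3.1 & 4.4\\ \hline
$gT/W$ & 1.1 & 15\\ \hline
range of $\nu$ allowed by Eq.~(\ref{simple}) & 1.67--1.85 & 0.15--2.3\\ \hline
growth rate if $Q$ is constant [1/s] & 8 & 0.7\\ \hline
\end{tabular}
\caption{Estimates for the mean cell of Ref.~\cite{RHH}.}
\end{table}

A clog needs about 2.5 to 10 s to travel between the two detectors of
\cite{RHH}. With a constant release rate, disturbances would grow
considerably on the way for either compactness. With the second law
(\ref{examples}), dense clogs are stable over a wide range of $\nu$,
while clogs with $c=0.35$ need a finely tuned law. Dense clogs also give
a slope closer to the measured one. Both findings agree with the
compactness of about $60\%$ measured later \cite{Aider}.

\section{Conclusion}

We have added the forces to the free fall model of density waves and
determined all its steady trains, with their pressure steps and wall
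forces. Under conditions (\ref{S1})--(\ref{S3}), an irregular train of any
number of clogs is nonlinearly stable. This accounts for a common
constant velocity, for length distributions which do not evolve along the
pipe, and for the greater width of the bubble distribution. Two
predictions can be tested with a light transmission signal: the lower
cutoff of the lengths, and the relation (\ref{lengths}) between each clog
and the bubble directly above it.

The results are proved for the model (a)--(d) and for small disturbances
of finite total size $\delta$. The release law $Q$ remains to be measured
or derived from the grain dynamics. The theory says which lengths
survive, but not which ones are created below the hopper, and it does not
explain the observed growth of the bubbles with $\Phi$. In the tables of
\cite{RHH} the inferred $q$ rises with the bubble to clog mass ratio,
whereas stable frictionless trains with fixed compactness and laws
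depending only on the slip have the opposite trend. This suggests that
the compactness changes between runs, or that the laws depend on $U$ and
$j$ separately; the stability result allows both. The oscillating regime
\cite{Aider,Bertho} will require the compressibility of the air, which
also couples each clog to those below it.

\end{document}
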